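# A short proof of the Datta–Singh theorem on tight triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datta and Singh constructed two tight, strongly minimal, vertex-transitive triangulated $d$-manifolds with $d^2+5d+5$ vertices for every $d\ge2$. We give a short, computer-free proof of their full theorem. Each complex is encoded by a single word, and the two words correspond to the two diagonals of a rectangle. Apart from textbook topology, we quote only the classical lower bound theorem and its rigidity form, and only to prove minimality.

## 1. Introduction

A *ridge* of a pure simplicial complex is a face of codimension one. The *dual graph* has the facets as nodes, with two facets adjacent when they share a ridge. A *stacked ball* is built from a simplex by repeatedly adding a facet $R\cup\{v\}$, where $v$ is a new vertex and $R$ is a ridge lying in exactly one existing facet. Its boundary is a *stacked sphere*. Walkup's class $\mathcal K(d)$ consists of the complexes whose vertex links are stacked $(d-1)$-spheres.

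Let $f_j$ denote the number of $j$-dimensional faces. A triangulated closed $d$-manifold $X$ is

- *neighborly* if any two vertices form an edge;
- *tight* if it is connected and $H_*(X[S];\mathbb Z_2)\to H_*(X;\mathbb Z_2)$ is injective for every induced subcomplex $X[S]$;
- *tight neighborly* if $\binom{f_0-d-1}{2}=\binom{d+2}{2}\beta_1(X;\mathbb Z_2)$;
- *strongly minimal* if $f_j(X)\le f_j(Y)$ for all $j$ and all triangulations $Y$ of $|X|$.

**Theorem** (Datta–Singh [6]). *Let $d\ge2$, $n=d^2+5d+5$ and $\beta=n+1$. There are two non-isomorphic $n$-vertex complexes $M,N\in\mathcal K(d)$ such that each $X\in\{M,N\}$ has the following properties.*

- (a) *$X$ is neighborly.*
- (b) *$X$ is tight.*
- (c) *$X$ is tight neighborly if $d\ge3$.*
- (d) *$\beta_1(X;\mathbb Z_2)=\binom{n-d-1}{2}/\binom{d+2}{2}=\beta$ if $d\ge3$.*
- (e) *$X$ triangulates the connected sum of $\beta$ copies of $S^{d-1}\times S^1$ if $d$ is even, and of the non-orientable $S^{d-1}$-bundle over $S^1$ if $d$ is odd.*
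- (f) *$X$ is strongly minimal.*
- (g) *$\mathbb Z_n$ acts vertex-transitively on $X$.*

### Previous proofs

Datta and Singh encode their complexes by families of subtrees of a graph. A six-case argument shows that the subtrees intersect, and a longer analysis determines which facets share a ridge. They quote tightness from Effenberger [7] for $d\ne3$ and from Bagchi–Datta [2] for $d=3$. The topological type comes from Kalai's structure theorem [8] for $d\ge4$, from thirty explicit handle additions for $d=3$, and from a lengthy orientation calculation. A computer distinguishes $M$ from $N$ when $d=2$. Strong minimality is quoted from [2] and rests on an inequality that Novik and Swartz [12] proved using Buchsbaum modules.

Later work improved parts of this. Burton, Datta, Singh and Spreer [4] generalized the construction and found $2^{d-1}\lfloor d/2\rfloor!\lfloor(d-1)/2\rfloor!$ tight examples in each dimension. They replace the ridge analysis by a local condition and a counting argument, which they credit to Singh. They then apply the subtree criterion of [6] and quote the tightness criteria. Datta and Murai [5] developed simplicial handle deletion, which gives the topological type uniformly in $d$. Bagchi [1] gave another tightness criterion, based on Morse inequalities, which for closed manifolds of this kind excludes $d=3$.

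### What is new

The theorem, the two complexes and their dual graph are those of [6]. Our contribution is the proof.

1. Neighborliness of both complexes follows from cutting one rectangle in half (Lemma 1).
2. A vertex count then builds each link directly as a stacked ball (Lemma 2). The count and condition $(*)$ below have counterparts in [4], but the subtree criterion and the reduction to it are no longer needed.
3. Tightness is proved from the definition, by one argument for all $d\ge2$.
4. The topological type is read off from the dual graph, and orientability reduces to one sign.
5. The two complexes are distinguished by hand in every dimension.
6. The required case of the Novik–Swartz inequality is proved by a dimension count (Lemma 3), without commutative algebra.

No result of [1, 2, 4, 5, 6, 7, 12] is used.

## 2. Two words

Put
$$k=d+2,\qquad m=k+1,\qquad\text{so that}\qquad n=km-1=k^2+k-1 .$$
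Consider the following words, each consisting of $2k-1$ distinct letters from $\mathbb Z_n$:
$$
\begin{aligned}
w_M&=\big(1,\quad k-1,k-2,\dots,2,\quad 0,\quad (k-1)m,(k-2)m,\dots,2m,\quad m\big),\\
w_N&=\big(1,\quad k-1,k-2,\dots,2,\quad 0,\quad 2m,3m,\dots,(k-1)m,\quad m\big).
\end{aligned}
$$
Fix either word. Its *windows* $F_1,\dots,F_k$ are its sets of $k$ consecutive letters, from left to right. In particular,
$$F_1=\{0,1,\dots,k-1\},\qquad F_k=\{0,m,\dots,(k-1)m\}.$$

Let $W$ be the $(d+1)$-dimensional complex on $\mathbb Z_n$ whose facets are all the translates $F_j+t$. Let $X=\partial W$, and call it $M$ or $N$ according to the word. Translations preserve $X$, which gives (g). The relabelling $a_i\mapsto-i$ turns the complexes of [6] into these.

**Lemma 1.** *Every element of $\mathbb Z_n$ is a difference of two letters in a common window. Hence $W$ is neighborly.*

*Proof.* Arrange the integers $0,\dots,n$ in a rectangle by placing $am+b$ at the point $(a,b)$, where $0\le a\le k-1$ and $0\le b\le k$. Negation modulo $n$ is the half-turn
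$$(a,b)\mapsto(k-1-a,\;k-b).$$
The elements of $F_1\cup F_k$ and their negatives are differences with the letter $0$, and they fill the border of the rectangle.

Now let $i,j\ge1$ and $i+j\le k-1$. The $i$th letter to the left of $0$ and the $j$th letter to its right lie in a common window. Their difference is
$$
\begin{aligned}
(k-j)m-(i+1)&=(k-1-j)m+(k-i)&&\text{for }w_M,\\
(j+1)m-(i+1)&=jm+(k-i)&&\text{for }w_N.
\end{aligned}
$$
For $w_M$ this gives all interior points with $a+b\ge k$. For $w_N$ it gives all interior points with $b-a\ge1$. The half-turn sends $a+b$ to $2k-1-(a+b)$ and $b-a$ to $1-(b-a)$, so in both cases it supplies the remaining interior points. ∎

For $d=3$, the two halves are shown in bold:
$$
w_M:\ \begin{matrix}
0&1&2&3&4&5\\
6&7&8&9&\mathbf{10}&11\\
12&13&14&\mathbf{15}&\mathbf{16}&17\\
18&19&\mathbf{20}&\mathbf{21}&\mathbf{22}&23\\
24&25&26&27&28&29
\end{matrix}
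\qquad\quad
w_N:\ \begin{matrix}
0&1&2&3&4&5\\
6&7&\mathbf{8}&\mathbf{9}&\mathbf{10}&11\\
12&13&14&\mathbf{15}&\mathbf{16}&17\\
18&19&20&21&\mathbf{22}&23\\
24&25&26&27&28&29
\end{matrix}
$$

## 3. The vertex links

We use three standard properties of a stacked $d$-ball $L$.

- **(S1)** $L$ is a PL ball, and its faces of dimension at most $d-2$ lie in $\partial L$.
- **(S2)** Every component of an induced subcomplex $L[S]$ is contractible.
- **(S3)** Every clique in the graph of $L$ is a face.

Each is preserved when a facet $R\cup\{v\}$ is added. For (S1), the only face that leaves the boundary is $R$. For (S2), $L[S]$ is either unchanged or gains a simplex attached along the possibly empty face $R\cap S$. For (S3), every clique containing $v$ lies in $R\cup\{v\}$.

Let $G$ be the graph with nodes $(j,t)$, for $1\le j\le k$ and $t\in\mathbb Z_n$, and edges
$$(j,t)\sim(j+1,t)\quad(j<k),\qquad (1,t)\sim(1,t+1),\qquad (k,t)\sim(k,t+m).$$
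Since $m$ is invertible modulo $n$, this graph consists of two $n$-cycles joined by $n$ paths, which we call *rungs*. It has $kn$ nodes and $(k+1)n$ edges. Assign the facet $F_j+t$ to the node $(j,t)$. Then:

> $(*)$ Crossing an edge of $G$ replaces exactly one vertex of the facet, and different edges leaving a node discard different vertices.

Indeed, the discarded vertices are $1,0,k-1$ at $F_1$, and $m,0,(k-1)m$ at $F_k$. At any other window they are its first and last letters.

Let $T$ be the subgraph induced by the nodes whose facets contain $0$. These are the $k^2$ nodes $(j,-z)$ with $z\in F_j$. The graph $T$ is the union of the following paths:
$$A=\{(1,-z):z\in F_1\},\qquad B=\{(k,-z):z\in F_k\},$$
$$P_z=\{(j,-z):F_j\ni z\}\quad\text{for each letter }z.$$
The paths $P_z$ are pairwise disjoint. The path $P_0$ joins $A$ to $B$, and every other $P_z$ meets $A\cup B$ in exactly one node, an end of $P_z$. So $T$ is a tree.

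**Lemma 2.** *Every vertex link of $W$ is a stacked $d$-ball with dual graph isomorphic to $T$. The dual graph of $W$ is $G$.*

*Proof.* By symmetry it suffices to consider the link of $0$. List the nodes of $T$ so that each node after the first has an earlier neighbor, its parent. Build the link by adding the corresponding facets, with $0$ deleted, in this order.

The first facet has $k-1$ vertices. By $(*)$, each later facet shares a ridge with its parent and so brings at most one new vertex. The total number of vertices is therefore at most
$$(k-1)+(k^2-1)=n-1 .$$
By Lemma 1 the link has exactly $n-1$ vertices. Hence **every step brings a new vertex**.

Suppose inductively that the facets added so far form a stacked ball whose dual graph is the part of $T$ listed so far. By $(*)$, the ridge that the next facet shares with its parent is not shared with any other neighbor of that parent. It therefore lies in just one existing facet. So the next step is a stacking, and it adds the correct edge to the dual graph. This proves the first assertion.

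If the facets at two nodes of $G$ coincide or share a ridge, they have a common vertex, so both nodes lie in a translate of $T$. Thus distinct nodes carry distinct facets, and $G$ is the dual graph of $W$. ∎

It follows that $W$ is a PL manifold with boundary $X$. Since $\operatorname{lk}_X(v)=\partial\operatorname{lk}_W(v)$, we have $X\in\mathcal K(d)$. By (S1),
$$\text{every face of $W$ of dimension at most $d-1$ lies in $X$.}\tag{1}$$
As $d\ge2$, the complex $X$ has $n$ vertices and is neighborly. This proves (a).

## 4. Tightness

All chains have coefficients in $\mathbb Z_2$. Let $z$ be a $j$-cycle of $X[S]$, and suppose that $z=\partial c$ in $X$. We must show that $z$ bounds in $X[S]$. For $j=0$ this follows from neighborliness, and for $j\ge d$ we have $z=0$.

*Suppose $1\le j\le d-2$.* If $c$ uses a vertex $v\notin S$, write $c=v*a+b$, where $a$ and $b$ avoid $v$. The chain
$$z=a+v*\partial a+\partial b$$
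avoids $v$, so $\partial a=0$. By (S2), $a=\partial a'$ for a chain $a'$ of $\operatorname{lk}_W(v)$ that uses only vertices of $a$. By (1), $a'$ lies in $X$. Replacing $c$ by $a'+b$ preserves its boundary, removes $v$ and introduces no new vertex. Repeat this until $c$ lies in $X[S]$.

*Suppose $j=d-1$.* We argue as for tight surfaces (compare [9]), regarding $c$ as a set of facets. Let $v\notin S$. No ridge through $v$ occurs in $\partial c$, and the facets through $v$ are connected across such ridges. So $c$ contains either all or none of the facets through $v$. Any two vertices lie in a common facet, so the same alternative holds for every $v\notin S$. Hence either $c$ or its complement lies in $X[S]$, and both have boundary $z$.

This proves (b).

## 5. The topological type

We use standard facts about regular neighborhoods and handles [13, Chapters 3 and 6].

By (1), the interior faces of $W$ are its facets and the ridges that two facets share. In the barycentric subdivision, their barycenters span a subdivided copy of $G$. The other barycenters span the subdivision of $X$. Take the simplexwise linear function that equals $0$ on $G$ and $1$ on $X$. Its level set at $1/2$ cuts $W$ into regular neighborhoods of $G$ and of $X$. The second is a collar, so $W$ is homeomorphic to the first.

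Thus $W$ is a ball with one $1$-handle for each edge of $G$ outside a spanning tree. The number of handles is
$$(k+1)n-kn+1=\beta .$$

To decide orientability, orient $F_1,\dots,F_k$ coherently along their rung, and translate these orientations to the other rungs. Only the edges of the two $n$-cycles remain to be checked. For $s\in\{1,m\}$, the oriented simplex $[0,s,\dots,(k-1)s]$ and its translate $[s,2s,\dots,ks]$ induce the signs $+1$ and $(-1)^{k-1}$ on their common ridge.

- If $d$ is even, these signs are opposite, so $W$ is orientable and all its handles are untwisted.
- If $d$ is odd, a coherent orientation would have to alternate in sign around a cycle of odd length $n$, which is impossible. So some handle is twisted. Sliding a foot of each untwisted handle over it makes all the handles twisted.

Taking boundaries gives (e). For $d\ge3$ it follows that $\beta_1(X;\mathbb Z_2)=\beta$. Parts (c) and (d) now follow from
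$$\binom{n-d-1}{2}=\binom{k^2}{2}=\binom k2\,k(k+1)=\binom{d+2}{2}\beta .$$

## 6. The two complexes are not isomorphic

**The case $d\ge3$.** By (S1) and (S3), $\operatorname{lk}_W(v)$ is the clique complex of the graph of $\operatorname{lk}_X(v)$. Hence $X$ determines the tree $T$ up to isomorphism. We compare diameters.

The path $P_0$ has length $k-1$. If the letter $z$ is $i$ places from $0$, then $P_z$ has length $k-1-i$. So for $2\le z\le k-1$, the far end of $P_z$ is at distance $z+(k-z)=k$ from $P_0$. The path $P_1$ is a single node adjacent to $P_0$.

For $w_N$, the same distances occur on the side of $B$. The diameter is therefore $k+(k-1)+k=3k-1$.

For $w_M$, the path $P_{(k-1)m}$ has length $k-2$ and starts at distance $k-1$ from $P_0$. The diameter is therefore at least $k+(k-1)+(2k-3)=4k-4$. This exceeds $3k-1$, because $k\ge5$.

**The case $d=2$.** Here $n=19$ and the word is $(1,3,2,0,x,y,5)$, with $(x,y)=(15,10)$ for $M$ and $(10,15)$ for $N$. The triangles of $X$ are the translates of
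$$\{0,1,3\},\quad\{0,3,x\},\quad\{2,3,x\},\quad\{0,2,y\},\quad\{2,10,15\},\quad\{0,5,15\}.$$
The links of $0$ are therefore the cycles
$$
\begin{aligned}
M:&\quad(1,3,15,5,11,9,4,7,6,14,10,2,18,12,16,17,8,13),\\
N:&\quad(1,3,10,14,6,4,9,12,11,5,15,2,18,7,16,17,13,8).
\end{aligned}
$$
We count the pairs of vertices that occur as the link of an edge. Every edge is a translate of some $\{0,t\}$ with $1\le t\le9$. The link of $\{0,t\}$ consists of the two neighbors of $t$ in the cycle. Their difference, up to sign modulo $19$, is:

| $t$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| $M$ | 9 | 8 | 5 | 2 | 4 | 7 | 2 | 4 | 7 |
| $N$ | 5 | 3 | 9 | 3 | 4 | 9 | 2 | 7 | 8 |

The first row takes six values and the second takes seven. So $6\cdot19$ pairs occur in $M$ and $7\cdot19$ occur in $N$, and $M\not\cong N$.

## 7. Strong minimality

We quote two classical facts. Let $Y$ be a triangulated closed $d$-manifold with $d\ge3$. Let $E$ be the space of infinitesimal isometries of $\mathbb R^{d+1}$, that is, of maps $g(x)=Qx+t$ with $Q$ skew-symmetric.

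- **(L1)** Each vertex link of $Y$ has at least as many faces of each dimension as a stacked $(d-1)$-sphere with the same number of vertices.
- **(L2)** Identify the vertices of $Y$ with generic points of $\mathbb R^{d+1}$. Then each closed vertex star is infinitesimally rigid: if vectors $\xi_v$ at its vertices satisfy $\langle\xi_w-\xi_v,w-v\rangle=0$ on all its edges $vw$, then there is $g\in E$ with $\xi_v=g(v)$ at all its vertices.

The links are homology spheres. Statement (L1) is Barnette's lower bound theorem [3] for these spheres. Statement (L2) is their generic rigidity combined with Whiteley's cone lemma [14]. See Kalai [8], or [11], for both the lower bound and the rigidity in this generality.

The next inequality is due to Novik and Swartz [12]; see also Murai [10]. We derive it directly from (L2).

**Lemma 3.** *If $Y$ is connected and $b=\dim H^1(Y;\mathbb R)$, then*
$$f_1\ge(d+1)f_0+\tbinom{d+2}{2}(b-1).$$

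*Proof.* Put $e=\dim E=\binom{d+2}{2}$. Every $g\in E$ satisfies
$$\langle g(v),w-v\rangle=\langle g(w),w-v\rangle.\tag{2}$$
Also, $g$ is determined by its values at $d+1$ affinely independent points, because a skew-symmetric matrix of rank at most one is zero.

Let $Z$ be the space of simplicial $1$-cocycles of $Y$ with values in $E$. Thus $c\in Z$ satisfies $c_{uv}+c_{vw}=c_{uw}$ whenever $\{u,v,w\}$ is a face, with repetitions allowed. We have $\dim Z=e(f_0-1+b)$. Let $Z_0\subseteq Z$ be defined by the equations $\langle c_{vw}(w),w-v\rangle=0$ for all edges $vw$. By (2), this is one equation per unoriented edge, so $\dim Z_0\ge\dim Z-f_1$.

Fix $c\in Z_0$ and a vertex $u$. On the closed star of $u$ put $\xi_v=c_{uv}(v)$. For every edge $vw$ of this star, (2) gives
$$\langle\xi_w-\xi_v,w-v\rangle=\langle c_{uw}(w)-c_{uv}(w),w-v\rangle=\langle c_{vw}(w),w-v\rangle=0 .$$
By (L2), there is $g_u\in E$ with $g_u(v)=c_{uv}(v)$ throughout the star. In particular $g_u(u)=0$, which confines $g_u$ to a subspace of dimension $e-d-1$.

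For each vertex $w$ of a facet containing an edge $uv$, we have
$$(g_u-g_v)(w)=c_{uw}(w)-c_{vw}(w)=c_{uv}(w).$$
A facet has $d+1$ vertices, so $c_{uv}=g_u-g_v$. Thus $c$ is a linear function of the family $(g_u)$, and
$$e(f_0-1+b)-f_1\le\dim Z_0\le(e-d-1)f_0 .$$
This is the required inequality. ∎

Now let $Y$ be any triangulation of $|X|$, and write $f_j=f_j(Y)$. Then
$$2f_1\ge2(k-1)f_0+k(k-1)n .\tag{3}$$
For $d\ge3$ this is Lemma 3, since $b=n+1$ by (e). For $d=2$ it is Euler's formula.

Note that $2(k-1)+k(k-1)=n-1$. So equality holds in (3) for $Y=X$. Moreover, if $f_0<n$, then (3) makes the average vertex degree of $Y$ larger than $n-1$, which is impossible. Hence $f_0\ge n$.

Fix $1\le j\le d$. A stacked $(d-1)$-sphere with $(k-1)+s$ vertices results from $s$ stackings. It therefore has $p+qs$ faces of dimension $j-1$, where $p,q>0$ depend only on $d$ and $j$. Sum (L1) over the vertices of $Y$; for $d=2$, (L1) is trivial because the links are cycles. Together with (3), this gives
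$$(j+1)f_j\ \ge\ pf_0+q\big(2f_1-(k-1)f_0\big)\ \ge\ pf_0+q(k-1)(f_0+kn).$$
Both inequalities are equalities for $Y=X$, and the last expression increases with $f_0$. Since $f_0\ge n$, we conclude that $f_j(Y)\ge f_j(X)$. This proves (f) and completes the proof of the theorem. ∎
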